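\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\mA}{\mathcal A}
\newcommand{\mB}{\mathcal B}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\mZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\Gn}{\hat G^{\natural}}
\newcommand{\Tn}{\hat T^{\natural}}
\newcommand{\Gsc}{\hat G^{\natural}_{\mathrm{sc}}}
\newcommand{\Tp}{\hat T^{\natural,+}_{\mathrm{ad}}}
\newcommand{\Vn}{V_{\hat G^{\natural}}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Iw}{\mathrm{Iw}}
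\newcommand{\CT}{\operatorname{CT}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sat}{\operatorname{Sat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sp}{\mathrm{Sp}}

\title{Integral Satake isomorphisms for arbitrary reductive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For any connected reductive group over a non-archimedean local field and any compact subgroup containing an Iwahori subgroup, we identify the center of the integral Hecke algebra with a ring of invariant functions on a Vinberg monoid. The result holds over every coefficient ring and has a version with algebraic weights. We also determine all compact open subgroups whose Hecke algebra over $\bZ$, or over $\bF_p$, is noetherian.
\end{abstract}
\maketitle
\tableofcontents

Let $G$ be a connected reductive group over a non-archimedean local field $F$ of residue characteristic $p$, and let $H_K$ be the Hecke ring of a compact open subgroup $K\subset G(F)$. For $G$ unramified and $K$ hyperspecial, Zhu \cite{Zh} described $H_K$ in terms of the Vinberg monoid of the dual group $\hat G$. This note extends his isomorphism to \emph{every} $G$ and \emph{every} $K$ containing an Iwahori subgroup, hence to all parahoric and all maximal compact subgroups. See Theorem \ref{T: main}. One has to replace $H_K$ by its center, which is all of $H_K$ when $K$ is special, and $\hat G$ by the centralizer $\Gn$ of inertia and of a certain $\mathfrak{sl}_2$-triple. Theorem \ref{T: weight} treats Hecke algebras of weight $V$ in the same generality and over every $F$; the corresponding result of \cite{Zh} also assumes $F=\bQ_p$.

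One would like to drop the condition on $K$ as well. Over $\bZ[1/p]$ every $H_K$ is noetherian, and over $\bZ_\ell$, $\ell\ne p$, it is finite over a finitely generated center \cite{DHKM}. Theorem \ref{T: finite} shows that over $\bZ$ these properties hold \emph{if and only if} $K$ contains the root subgroups of an Iwahori subgroup. For all other $K$ the center is not even noetherian, so no isomorphism of the above kind can exist.

The closest earlier result is due to van den Hove \cite{vdH}, who treats quasi-split groups, very special parahorics and the trivial weight, and also generic Iwahori--Hecke algebras of residually split groups. For split groups, see \cite{CHS} for parahoric level and \cite{Sc} for pro-$p$ Iwahori level. For general $G$, the dual group enters over $\bC$ in \cite{HR,Ha}. Without reference to the dual group, the center was computed over $\bZ$ for special parahorics in \cite{HV}, over any ring for the pro-$p$ Iwahori subgroup in \cite{Vi}, and over $\bZ[1/p]$ for all parahorics in \cite{Bo}. Our arguments use the building and the complex Bernstein center, and no sheaves.

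\section{The Satake isomorphism}
\subsection{The relative dual group}
Let $\varpi$ be a uniformizer of $F$ and $\bF_q$ the residue field. Let $\Gamma$ be the Galois group of $F$, with inertia subgroup $I$ and geometric Frobenius $\sigma$. Fix a maximal split torus $A\subset G$, with centralizer $M$ and normalizer $N$, and a minimal parabolic $P=MU$. Put
\[
W=N(F)/M(F),\qquad \fa=X_*(A)\otimes\mathbb R,\qquad Y=\{\mu(\varpi)\mid \mu\in X_*(A)\}.
\]
Let $\nu:M(F)\to\fa$ be the homomorphism that kills compact subgroups and sends $\mu(\varpi)$ to $\mu$. Let $M_0$ be the parahoric subgroup of $M(F)$.

Let $(\hat G,\hat B,\hat T,\{e_\alpha\})$ be the pinned dual group over $\bQ$. The parabolic $P$ determines a $\Gamma$-stable set $\Delta_M$ of simple roots and a Levi subgroup $\hat M$. Write the sum of the positive coroots of $\hat G$ as $2\rho=2\rho_M+2\rho_P$, where $2\rho_M$ is the contribution of $\hat M$. Let $(e_M,2\rho_M,f_M)$ be the principal $\mathfrak{sl}_2$-triple of $\hat M$ with $e_M=\sum_{\alpha\in\Delta_M}e_\alpha$. It is fixed by $\Gamma$. We define
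\[
\Gn=Z_{\hat G^I}(e_M,2\rho_M,f_M),\qquad \Tn=Z(\hat M)^I,\qquad X=X^*(\Tn),\qquad \Lambda=X^\sigma .
\]
Thus $\Gn=\hat G^I$ if $G$ is quasi-split. The definition is suggested by the role of $Z(\hat M)^I$ in \cite{HR,Ha} and by the dual groups of real forms \cite{Na}.

The Kottwitz homomorphism identifies $M(F)/M_0$ with $\Lambda$ \cite{HR}, so $\nu$ is defined on $\Lambda$. This is $W$-equivariant, where $W$ is identified as usual with the group of $\Gamma$-fixed elements of the absolute Weyl group that preserve $\Delta_M$, that is, with $(N_{\hat G}(\hat M)/\hat M)^\Gamma$.

\begin{lem}\label{L: dual}
\begin{enumerate}
\item The group $\Gn$ is reductive, and $(\Tn)^\circ$ is a maximal torus with centralizer $\Tn$. For every root $a$ of $\Gn$, the number $\langle\rho_P,a\rangle$ is a nonzero integer. We call $a$ positive if this integer is positive.
\item We have $\Gn=Z(\hat G)^I\cdot(\Gn)^\circ$, and $\sigma$ preserves a pinning of $(\Gn)^\circ$ with this torus and these positive roots.
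\item $W$ is the group of $\sigma$-fixed elements of the Weyl group $W^\natural$ of $\Gn$. An element $\mu\in\Lambda$ is antidominant for $\Gn$ if and only if $\nu(\mu)$ is antidominant for $P$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) In characteristic zero, the fixed points of a reductive group acting on a reductive group form a reductive group. The cocharacter $2\rho_P$ of $\Tn$ has centralizer $\hat M$ in $\hat G$, and the triple has centralizer $Z(\hat M)$ in $\hat M$. So $2\rho_P$ has centralizer $\Tn$ in $\Gn$. Since $2\rho_M$ centralizes $\Gn$, the weights of $\rho_P$ on $\operatorname{Lie}\Gn$ are weights of $\rho$, hence integers.

(2) The map from $\Gn$ to the analogous subgroup of $\hat G_\ad$ has kernel $Z(\hat G)^I$ and is surjective on Lie algebras. So we may assume that $\hat G$ is adjoint, and must then show that $\Gn$ is connected and has a $\sigma$-stable pinning. If $G=\Res_{F'/F}G'$ and $F'/F$ has residue degree $f$, then $\Gn$ is a product of $f$ copies of $(\hat G')^\natural$, permuted cyclically by $\sigma$, and $\sigma^f$ acts on one of them as the Frobenius of $F'$. So we may assume that $G$ is absolutely almost simple.

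If $G$ is quasi-split, then $\hat G^I$ is connected and inherits a pinning from $\sum_\alpha e_\alpha$ \cite[Proposition 4.1, Lemma 4.6]{Ha}. The remaining groups and their sets $\Delta_M$ are listed in \cite[Table II]{Ti1} and \cite[\S4]{Ti2}. The table below gives the resulting Jordan type or Bala--Carter label of $e_M$. Its last column is read off from the description of centralizers in \cite[\S13.1]{Ca}. The abbreviations ``unr.'' and ``ram.'' refer to the quadratic extension through which $\Gamma$ acts.
\[
\begin{array}{l|l|l|l}
G&\hat G^I&e_M&\Gn\\ \hline
{}^1A_{dn-1}&\mathrm{PGL}_{dn}&(d^n)&\mathrm{PGL}_n\\
{}^2A_{2n-1}\text{ unr.}&\mathrm{PGL}_{2n}&(2,1^{2n-2})&\GL_{2n-2}\\
B_n,\ {}^2A_{2n-1}\text{ ram.}&\mathrm{PSp}_{2n}&(2,1^{2n-2})&\Sp_{2n-2}\\
C_n,\ {}^2D_{n+1}\text{ ram.}&\mathrm{SO}_{2n+1}&(2^{2r},1);\ (3,2^{2r})&\Sp_{2r};\ \Sp_{2r}\\
{}^1D_n&\mathrm{PSO}_{2n}&(3,1^{2n-3});\ (2^{2r});\ (5,2^{2r},1)&\mathrm{SO}_{2n-3};\ \mathrm{PSp}_{2r};\ \Sp_{2r}\\
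{}^2D_n\text{ unr.}&\mathrm{PSO}_{2n}&(2^{2r},1^2);\ (3,2^{2r},1)&\mathrm{GSp}_{2r};\ \Sp_{2r}\\
{}^1E_6&E_6&2A_2&G_2\\
E_7&E_7&(3A_1)''&F_4
\end{array}
\]
All groups in the last column are connected. The action of $\sigma$ is trivial except in the two rows marked ``unr.'' There it is an involution preserving the positive roots, and its fixed Lie algebra is given by the corresponding row marked ``ram.'' So for ${}^2D_n$ it fixes $\mathfrak{sp}_{2r}$ pointwise. For ${}^2A_{2n-1}$ its fixed algebra in $\mathfrak{sl}_{2n-2}$ is $\mathfrak{sp}_{2n-2}$. Hence it flips the Dynkin diagram and acts by $+1$ on the middle root space, as the sign $-1$ would give $\mathfrak{so}_{2n-2}$. In both cases it preserves a pinning.

(3) The normalizer of $\Tn$ in $\Gn$ normalizes $\hat M$ and meets it in $\Tn$. This gives an injection $(W^\natural)^\sigma\to W$. Conversely, the Tits lift of $w\in W$ is $\Gamma$-fixed and permutes the $e_\alpha$, $\alpha\in\Delta_M$ \cite[9.3.5]{Sp}, so it lies in $\Gn$. Finally, for either notion of antidominance, a $W$-orbit in $\Lambda$ has exactly one antidominant element, namely the one that minimizes $\langle\rho_P,-\rangle$.
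\end{proof}

Let $Q\subset X$ be the root lattice, and write $\mu'\succeq\mu$ if $\mu'-\mu$ is a sum of positive roots. Let $\Lambda^-\subset\Lambda$ be the set of antidominant elements. By (2), reflections act on $X$ by the usual formula $\mu\mapsto\mu-\langle\mu,a^\vee\rangle a$. In particular, $W$ fixes the torsion of $\Lambda$.

\subsection{Affine monoids}
Fix a pinning as in Lemma \ref{L: dual}. Let $\Gsc$ be the corresponding simply connected Chevalley group over $\bZ$, with center $Z_{\mathrm{sc}}$ and weight lattice $X_{\mathrm{sc}}$. Let $Z^\natural$ be the diagonalizable group over $\bZ$ with character group $X/Q$. Then $(\Gsc\times Z^\natural)/Z_{\mathrm{sc}}$ is a flat $\bZ$-model of $\Gn$, again denoted by $\Gn$, and
\begin{equation}\label{E: X}
X=X_{\mathrm{sc}}\times_{X_{\mathrm{sc}}/Q}X/Q .
\end{equation}
Let $V_{\Gsc}$ be the Vinberg monoid of $\Gsc$ over $\bZ$, and put
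\[
\Vn=(V_{\Gsc}\times Z^\natural)/Z_{\mathrm{sc}},\qquad \Tp=\operatorname{Spec}\bZ[e^a\mid a\text{ a simple root}].
\]
For unramified $G$ this is the Vinberg monoid of $\hat G$. The following properties of $V_{\Gsc}$ (see \cite[\S\S2--3]{XZ} and \cite[\S\S1.2--1.3]{Zh}) pass to $\Vn$ by \eqref{E: X}.
\begin{itemize}
\item There is a flat $\sigma$-equivariant homomorphism $d:\Vn\to\Tp$ with $d^{-1}(1)=\Gn$. It has a section $\fs$.
\item For antidominant $\mu\in X$, the Weyl module $E_\mu$ of lowest weight $\mu$ extends to $\Vn$, and $\fs(t)$ acts on the weight space $E_\mu(\mu')$ by $(\mu'-\mu)(t)$.
\item The ring $\bZ[\Vn]$ is graded by the submonoid of $X$ generated by dominant weights and positive roots. Here $e^a$ has degree $a$, and matrix coefficients of $E_\mu$ have degree $-\mu$. The part of $\bZ[d^{-1}(0)]$ of degree $\eta$ is the tensor product $S_{\eta^*}\otimes S_\eta$ of dual Weyl modules if $\eta$ is dominant, and is zero otherwise. As usual $\eta^*=-w_0\eta$.
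\end{itemize}
Let $\rho_\ad(q)\in\Tp(\bZ)$ be the point $e^a\mapsto q^{\langle\rho_P,a\rangle}$.

\subsection{Invariant theory}
The group $\Gn$ acts on $\Vn$ by $c_\sigma(g)v=gv\sigma(g)^{-1}$. For $\mu\in\Lambda^-$, let $\sigma$ act on $E_\mu$ so as to fix the lowest weight line. Then $\chi_\mu(v)=\tr(v\sigma\mid E_\mu)$ is an invariant function. For a finite subgroup $\Theta\subset\Lambda$, let $\Vn^\Theta$ be the closed submonoid defined by $\chi_\theta=1$ for all $\theta\in\Theta$. Only $\Theta=0$ is needed for parahoric subgroups.

Let $R$ be a commutative ring and $t\in\Tp(R)$. Pullback along $s\mapsto s\,\fs(t)$, for $s$ in the subgroup of $\Tn$ killed by $\Theta$, defines
\[
\Res:R[\Vn^\Theta|_{d=t}]^{c_\sigma(\Gn)}\to R[X/\Theta].
\]
The next lemma adapts the twisted Chevalley theorem of \cite[\S4.2]{XZ}.

\begin{lem}\label{L: Chev}
The map $\Res$ is injective. Its image has the $R$-basis
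\[
b_\mu^t=\sum_{\mu'\in W\mu}(\mu'-\mu)(t)\,e^{\mu'},\qquad \mu\in\Lambda^-/\Theta .
\]
\end{lem}
\begin{proof}
Assume first that $\Theta=0$. By flatness and the graded Nakayama lemma, homogeneous lifts of a $\bZ$-basis of $\bZ[d^{-1}(0)]$ form a basis of $\bZ[\Vn]$ over $\bZ[\Tp]$. List the antidominant elements of $X$ as $\mu_1,\mu_2,\dots$ so that $\mu_i\succ\mu_j$ implies $i<j$. The submodule generated by the parts of degrees $-\mu_1,\dots,-\mu_j$ is spanned by a subset of our basis. These submodules therefore induce an exhaustive $\Gn$-stable filtration of $R[\Vn|_{d=t}]$, with graded pieces $S_{\eta^*}\otimes S_\eta\otimes R$ for $\eta=-\mu_j$.

A $\Gsc$-module $S_{\eta'}\otimes S_\eta$ has no higher cohomology, and its invariants are $\bZ$ if $\eta'=\eta^*$ and zero otherwise \cite[II.B.4]{Ja}. So taking its invariants commutes with $\otimes R$. Moreover, $Z^\natural$ acts on the $j$th piece by a character that is trivial exactly when $\sigma\mu_j\equiv\mu_j$ modulo $Q$. By \eqref{E: X}, the $c_\sigma$-invariants of the $j$th piece are free of rank one if $\mu_j\in\Lambda$, and zero otherwise. In the first case the image of $\chi_{\mu_j}$ generates them, since $\chi_{\mu_j}(\fs(0))=1$. Hence the $\chi_\mu$, $\mu\in\Lambda^-$, form a basis of the invariants.

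The integer $\tr(\sigma\mid E_\mu(\mu'))$ depends only on the $W$-orbit of $\mu'\in\Lambda$, because elements of $W$ have $\sigma$-fixed lifts. Thus
\[
\Res\chi_\mu=b^t_\mu+\sum_{\mu'\in\Lambda^-,\ \mu'\succ\mu}\tr(\sigma\mid E_\mu(\mu'))\,(\mu'-\mu)(t)\,b^t_{\mu'} .
\]
This system is unitriangular, which proves the lemma for $\Theta=0$. In general, $R[\Vn|_{d=t}]$ is graded by $X/Q$, and multiplication by the $\chi_\theta$ permutes the graded parts freely. So passing to the quotient by all $\chi_\theta-1$ commutes with taking invariants.
\end{proof}

\subsection{Sums over horocycles}\label{SS: horo}
From now on $G,M,N,U$ also denote the groups of $F$-points. Let $\mB$ be the extended building, a CAT(0) space, and $\mA$ the apartment of $A$. An element $m\in M$ acts on $\mA$ as the translation by $-\nu(m)$. We write $\bar n\in W$ for the image of $n\in N$. A subscript $x$ denotes the stabilizer of $x\in\mB$, and $G_{x,0}\subset G_x$ is the parahoric subgroup. The letter $U'$ stands for the unipotent radical of a minimal parabolic. Those normalized by $M$ are the $U^w=w^{-1}Uw$, $w\in N$, and their opposites are written $U'^-$.

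Let $G^{\mathrm u}_x$ be the subgroup generated by all the $U'_x$. We use the following facts from \cite[\S7]{BT}, for $x\in\mA$ and $U'=U^w$. The group $G^{\mathrm u}_x$ is generated by $U'_x$ and $U'^-_x$. We have
\[
G_x=N_xU'^-_xU'_x,\qquad G=G_xNG_x=U'NG_x .
\]
Every $U'$-orbit in $\mB$ meets $\mA$ exactly once. Every $u\in U'$ fixes a point of $\mA$, and with it all its translates by $U'$-dominant vectors.

Call a compact open subgroup $K$ \emph{shallow} if $G_x^{\mathrm u}\subset K\subset G_x$ for some $x\in\mB$.

\begin{lem}\label{L: shallow}
Let $K$ be compact open. Among the fixed points of $K$, let $x$ be one whose facet has maximal dimension.
\begin{enumerate}
\item If $K\supset U'_x$ for one $U'$, then $K\cap G_{x,0}$ is transitive on the alcoves adjacent to $x$.
\item If $K\supset G_y^{\mathrm u}$ for some $y\in\mB$, then $K$ is shallow. This applies whenever $K$ contains a pro-$p$ Iwahori subgroup.
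\end{enumerate}
\end{lem}
\begin{proof}
(1) We follow the proof of Tits' lemma on overgroups of Sylow subgroups. The alcoves adjacent to $x$ correspond to the Sylow $p$-subgroups of the finite reductive quotient $\mathsf G$ of $G_{x,0}$, and the image $\mathsf U$ of $U'_x$ is one of these. Let $(\mathsf{TU},\mathsf N)$ be the usual BN-pair of $\mathsf G$, and let $\mathsf S$ be generated by the $K$-conjugates of $\mathsf U$. These are Sylow subgroups of $\mathsf S$, so they are conjugate in $\mathsf S=\mathsf U(\mathsf S\cap\mathsf N)\mathsf U$. Hence $\mathsf S$ is generated by groups $n\mathsf Un^{-1}$ with $n\in\mathsf N$. It is therefore normalized by $\mathsf T$, and $\mathsf{ST}$ is a parabolic subgroup. So the Sylow $p$-subgroups of $\mathsf S$ correspond to the alcoves adjacent to some facet $\mathfrak f$ with $x\in\bar{\mathfrak f}$. As $K$ normalizes $\mathsf S$, it stabilizes $\mathfrak f$ and fixes a point of it. By maximality, $x\in\mathfrak f$.

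(2) Moving $y$ into an adjacent alcove can only shrink $G^{\mathrm u}_y$, so let $y$ lie in an alcove. The fixed points of $G_y^{\mathrm u}$ lie in the closure of this alcove, which is therefore adjacent to $x$. Each $U'_x$ fixes an alcove adjacent to $x$, and all these alcoves occur. So $K$ contains one $U'_x$, and by (1) it contains all of them.
\end{proof}

In the rest of this subsection $K$ is shallow. After conjugation, $G_x^{\mathrm u}\subset K\subset G_x$ with $x\in\mA$. Put $N_K=N\cap K$ and $\ell(g)=\dist(x,gx)$. Say that $U'=U^w$ is \emph{adapted} to $n\in N$ if $nx-x$ is $U'$-dominant. Such a $U'$ always exists.

\begin{lem}\label{L: cosets}
For $U'=U^w$, we have $N/N_K=U'\backslash G/K$ and $N_K\backslash N/N_K=K\backslash G/K$. If $gx\in\mA$, then $g\in NK$.
\end{lem}
\begin{proof}
Since $G_x=N_xK=KN_x$, we have $G=U'NK=KNK$. If $u\in U'$ and $unx\in\mA$, then $u$ fixes $nx$. So $n^{-1}un\in G_x^{\mathrm u}$ and $unK=nK$. This gives the first and last assertions. Suppose that $n'K=knK$ with $k\in K$. Take $U'$ adapted to $n$, and write $k=n_1u^-u\in N_KU'^-_xU'_x$. Then $u$ fixes $nK$, so $n_1^{-1}n'K=u^-nK$. By the first assertion, this coset is $nK$.
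\end{proof}

Let $v\in\fa$. A sequence $\xi_i\in\fa$ \emph{escapes along $v$} if either $v=0$, or $|\xi_i|\to\infty$ and $\xi_i/|\xi_i|\to v/|v|$.

\begin{lem}\label{L: extremal}
\begin{enumerate}
\item Let $\xi_i$ escape along $v$, and let $y\in\mB$. If $\dist(x,y)\le|v|$, and $\dist(y,x+v+\xi_i)\le|\xi_i|$ for infinitely many $i$, then $y=x+v$.
\item Let $U'$ be adapted to $n\in N$. If $u\in U'$ and $unK\neq nK$, then $\ell(un)>\ell(n)$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume $v\ne0$. Then $|v+\xi_i|=|v|+|\xi_i|-\epsilon_i$ with $\epsilon_i\to0$. Let $p_i$ be the point of $[x,x+v+\xi_i]$ at distance $|v|$ from $x$. Comparison with a Euclidean triangle gives $\dist(y,p_i)^2\le2|v|\epsilon_i$ for infinitely many $i$, and $p_i\to x+v$.

(2) Put $v=nx-x$. Choose $\eta$ such that $u$ fixes $nx+\eta$, and let $\xi_i=\eta+iv$. Then $u$ fixes $nx+\xi_i$, so this point has distance $|\xi_i|$ from $unx$. If $\ell(un)\le\ell(n)$, then (1) gives $unx=nx$, whence $unK=nK$.
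\end{proof}

Let $H_K=C_c(K\backslash G/K,\bZ)$, with product $(f_1*f_2)(h)=\sum_{y\in G/K}f_1(y)f_2(y^{-1}h)$. For a compactly supported bi-$K$-invariant function $f$ with values in \emph{any abelian group}, put
\[
f[U'n]=\sum_{y\in U'nK/K}f(y).
\]
Lemma \ref{L: extremal} (2) shows that
\begin{equation}\label{E: top}
f[U'n]=f(n)\quad\text{if $U'$ is adapted to $n$ and $\ell\le\ell(n)$ on the support of $f$.}
\end{equation}
In particular, $f=0$ as soon as all the sums $f[U^wn]$ vanish.

We apply this to the Bernstein center. Let $J\subset M$ be a compact open subgroup that is normal in $N$. Let $\mZ_J\subset\bZ[M/J]$ be the ring of all $b=\sum b_me^m$ such that $q^{-\langle\rho_P,\nu(m)\rangle}b_m$ is invariant under $N$-conjugation of $m$. The Bernstein center of $G$ is the ring of regular functions on the variety of cuspidal supports, and its action is compatible with normalized Jacquet functors \cite[2.13--2.16]{BD}. So $b\in\mZ_J$ defines an element $\mathbf z_b$ of the Bernstein center with the following two properties. It is supported on the components coming from representations of $M/J$. For every smooth complex representation $\Pi$, it acts on the coinvariants $\Pi_U$ as the projection to $\Pi_U^J$ followed by $b$. The map $b\mapsto\mathbf z_b$ is additive and multiplicative.

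On $\bC[G/K]$, the element $\mathbf z_b$ acts by right convolution with the central element $z_b=\mathbf z_b(1_K)$ of $H_K\otimes\bC$.

\begin{lem}\label{L: integral}
If $J\subset K$ and $b\in\mZ_J$, then $z_b\in H_K$, and for all $w,n\in N$,
\begin{equation}\label{E: sums}
z_b[U^wn]=\sum_{m\in M/J,\ w^{-1}mwK=nK}b_m .
\end{equation}
\end{lem}
\begin{proof}
We have $\bC[G/K]_U=\bC[N/N_K]$, and $J$ acts trivially on it. So the image of $1_{wK}*z_b$ in this space is $\sum_m b_m\,mwN_K$. The coefficient of $wnN_K$ gives \eqref{E: sums}. Now regard $z_b$ as a function with values in $\bC/\bZ$. All its sums $z_b[U^wn]$ vanish, so it is zero.
\end{proof}

\subsection{The Satake isomorphism over $\bZ$}
Let $K$ be shallow, and assume that $J=K\cap M$ is normal in $N$. For a commutative ring $R$, the Satake transform is
\[
\CT:H_K\otimes R\to R[M/J],\qquad f\mapsto\sum_{m\in M/J}f[Um]\,e^m=\sum_{m\in M/J}\ \sum_{u\in U/(U\cap K)}f(mu)\,e^m .
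\]
For an $N$-conjugacy class $C\subset M/J$, let $\nu_C$ be the antidominant element of $\nu(C)$, and put
\[
b_C=\sum_{m\in C}q^{\langle\rho_P,\nu(m)-\nu_C\rangle}e^m,\qquad z_C=z_{b_C}.
\]
The exponents are non-negative integers by Lemma \ref{L: dual}. Hence the $b_C$ form a basis of $\mZ_J$.

\begin{prop}\label{P: center}
For every commutative ring $R$, the map $b\mapsto z_b$ is an isomorphism from $\mZ_J\otimes R$ onto the center $Z(H_K\otimes R)$. Its inverse is $\CT$.
\end{prop}
\begin{proof}
By \eqref{E: sums} we have $\CT(z_b)=b$, and the $b_C$ stay independent over $R$. It remains to prove surjectivity. As in the pro-$p$ Iwahori case \cite{Ol,Vi}, we study the outermost terms of a central element.

By \eqref{E: top} and \eqref{E: sums},
\begin{equation}\label{E: lead}
\ell\le|\nu_C|\text{ on the support of }z_C,\qquad z_C(m)=1_C(m)\text{ for }m\in M\text{ with }\ell(m)=|\nu_C| .
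\end{equation}
Choose a representative $m_C$ of each class, and let $z$ be central. By \eqref{E: lead}, after subtracting a combination of the $z_C$ we may assume that $z(m_C)=0$ for all $C$. Suppose that $z\ne0$, and take $n\in N$ in its support with $\ell(n)$ maximal. We claim that $nK=mK$ for some $m\in M$, and that $z(n)=z(h^{-1}mh)$ for all $h\in N$. This contradicts the vanishing of all $z(m_C)$.

Put $v=nx-x$ and fix $h\in N$. Choose $h_i\in Yh$ such that the vectors $\xi_i=h_ix-nx$ are regular and escape along $v$. Let $g_i=n^{-1}h_i$, and let $T_i$ be the characteristic function of $Kg_iK$. Note that $g_ix=x+\bar n^{-1}\xi_i$. We evaluate $z*T_i=T_i*z$ at $h_i$ for large $i$.

Let $yK$ contribute to $(z*T_i)(h_i)$. Then $yx$ lies in a finite set independent of $i$, with $\dist(x,yx)\le|v|$ and $\dist(yx,h_ix)=|\xi_i|$. Lemma \ref{L: extremal} (1) gives $yx=nx$ for large $i$. By Lemma \ref{L: cosets} we can choose $y\in N$ with $y^{-1}h_i=g_ik$ and $k\in N_K$. Then $ny^{-1}=h_ikh_i^{-1}$ fixes both $nx$ and $nx+\xi_i$, so it lies in $M$. Hence $k\in J$ and $yK=nK$. This shows that $(z*T_i)(h_i)=z(n)\neq 0$.

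So some $yK$ contributes to $(T_i*z)(h_i)$. Apply Lemma \ref{L: extremal} (1) in the same way to the point $h_i^{-1}yx$ and the vectors $-\bar h^{-1}v$ and $-\bar h^{-1}\xi_i$. For large $i$ we get $yx=h_ix-v=x+\xi_i$. By Lemma \ref{L: cosets}, $yK=kg_iK$ with $k\in N_K$. Then $\bar k\bar n^{-1}$ fixes $\xi_i$, so $m=nk^{-1}$ lies in $M$. We have $mK=nK$, which determines $m$ modulo $J$, and $yK=m^{-1}h_iK$. So $yK$ is unique, and $(T_i*z)(h_i)=z(h_i^{-1}mh_i)=z(h^{-1}mh)$. The claim follows.
\end{proof}

Now let $K$ be any compact subgroup containing an Iwahori subgroup. It is shallow by Lemma \ref{L: shallow}, and we conjugate it as in \S\ref{SS: horo}. Then $\Theta=(K\cap M)/M_0$ is a finite subgroup of $\Lambda$. It is zero if $K$ is parahoric.

\begin{thm}\label{T: main}
Let $G$ be any connected reductive group over $F$, let $K$ be any compact subgroup containing an Iwahori subgroup, and let $R$ be any commutative ring. There is a unique isomorphism of $R$-algebras
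\[
\Sat:R[\Vn^\Theta|_{d=\rho_\ad(q)}]^{c_\sigma(\Gn)}\xrightarrow{\ \cong\ }Z(H_K\otimes R)
\]
such that $\CT\circ\Sat=\Res$. If $N_K\to W$ is surjective, for instance if $K$ contains a special parahoric subgroup, then the target is all of $H_K\otimes R$.
\end{thm}
\begin{proof}
Since $W$ fixes $\Theta$, the group $J=K\cap M$ is normal in $N$, and $M/J=\Lambda/\Theta$. The classes $C$ are the orbits $W\mu$ with $\mu\in\Lambda^-/\Theta$, and $b_{W\mu}=b_\mu^{\rho_\ad(q)}$. By Lemma \ref{L: Chev} and Proposition \ref{P: center}, the maps $\Res$ and $\CT|_{Z(H_K\otimes R)}$ are injective homomorphisms with the same image. If $N_K\to W$ is onto, then the $W$-orbits in $M/J$ index $K\backslash G/K$. In that case the $z_C$ span $H_K$ by \eqref{E: lead}.
\end{proof}

We write $z_\mu=z_{W\mu}$. Modulo $p$ the point $\rho_\ad(q)$ becomes $0$, and $b^0_\mu=e^\mu$.

\begin{cor}
The center of $H_K\otimes\bF_p$ is the monoid algebra $\bF_p[\Lambda^-/\Theta]$.
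\end{cor}

\begin{ex}
Let $G=\GL_n(D)$ and $K=\GL_n(\mO_D)$, where $D$ is a central division algebra of dimension $r^2$. Then $\Gn=\GL_n\subset\GL_{nr}=\hat G$, and $\langle\rho_P,a\rangle=r$ for simple roots $a$.

It is necessary to change the monoid, rather than pass to a closed subscheme of $V_{\hat G}$. Indeed, take $n=r=2$, so that $\Tn=\{\mathrm{diag}(s_1,s_1,s_2,s_2)\}$. Pull back the functions on $V_{\hat G}|_{d=\rho_\ad(q)}$ along $s\mapsto s\,\fs(\rho_\ad(q))$. Modulo $p$, one obtains only combinations of the monomials $s_1^{i+j}s_2^{k+l}$ with $i\le j\le k\le l$ \cite[\S1.3]{Zh}. This misses $s_1s_2$, which is the Satake transform of $1_{\varpi_DK}$.
\end{ex}

\subsection{Hecke algebras of weight $V$}
Let $K$ be as in Theorem \ref{T: main}. Let $L/F$ be a finite extension, with absolute value normalized by $|\varpi|=q^{-1}$. Let $(\pi,V_L)$ be an absolutely irreducible algebraic representation of $G_L$, of highest weight $\lambda\in X_*(\hat T)$, and let $V\subset V_L$ be any $K$-stable $\mO_L$-lattice. Let $H_K(V)$ be the convolution algebra of compactly supported $\phi:G\to\operatorname{End}(V)$ with $\phi(kgk')=\pi(k)\phi(g)\pi(k')$ for $k,k'\in K$.

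As observed in \cite{ST,Zh}, the operator $\pi(g)^{-1}\phi(g)$ commutes with a Zariski dense subgroup, so it is a scalar. Writing $\|\pi(g)\|$ for the operator norm defined by $V$, we obtain
\[
H_K(V)=\{f\pi\mid f\in H_K\otimes L,\ \|f\|\le1\},\qquad \|f\|=\max_g|f(g)|\,\|\pi(g)\| .
\]
Let $r(g)\le\|\pi(g)\|$ be the spectral radius of $\pi(g)$. Call $V$ \emph{balanced} if $\|\pi(m)\|=r(m)$ for all $m\in M$. Call it \emph{graded} if it is the sum of its intersections with the weight spaces of $A$.

Let $\lambda^\natural\in X_*(\Tn)_\bQ$ be the average of $\lambda$ under $W_{\hat M}\rtimes I$. Choose $e\ge1$ such that $e\lambda^\natural$ is integral. We assume, as we may after enlarging $L$, that there is $\varpi'\in L$ with $|\varpi'|^e=|\varpi|$. Put
\[
\tau=(e\lambda^\natural)(\varpi')\in\Tn(L).
\]
For unramified $G$ one simply takes $\tau=\lambda(\varpi)$. The positive roots of $\Gn$ are restrictions of positive roots of $\hat G$ outside $\hat M$, and $W_{\hat M}\rtimes I$ permutes the latter. So $\lambda^\natural$ is dominant, and $\tau$ defines a point $\tau_\ad\in\Tp(\mO_L)$. Define
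\[
\CT_V(f\pi)=\sum_{\mu\in\Lambda/\Theta}\mu(\tau)\,f[U\mu]\,e^\mu .
\]

\begin{thm}\label{T: weight}
For every $K$-stable lattice $V$ there is a unique homomorphism
\[
\iota:Z(H_K(V))\to\mO_L[\Vn^\Theta|_{d=\tau_\ad\rho_\ad(q)}]^{c_\sigma(\Gn)}
\]
with $\Res\circ\,\iota=\CT_V$. It is injective, and its cokernel is killed by a power of $\varpi$. If $V$ is graded, or if $N_K\to W$ is surjective, then $\iota$ is an isomorphism if and only if $V$ is balanced. Graded balanced lattices exist after a finite extension of $L$.
\end{thm}
\begin{proof}
The eigenvalues of $m\in M$ on the $A$-weight space of weight $\chi$ have absolute value $q^{-\langle\chi,\nu(m)\rangle}$. So $r$ is a $W$-invariant function on $\Lambda/\Theta$, and $r(\mu)=q^{-\langle\lambda,\nu(\mu)\rangle}=|\mu(\tau)|$ for $\mu\in\Lambda^-$. By Theorem \ref{T: main} with $R=L$, a central element of $H_K\otimes L$ has the form $z=\sum c_\mu z_\mu$. Write $b=\CT(z)$ and put
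\[
\|z\|_0=\max_\mu|c_\mu|\,r(\mu)=\max_m|b_m|\,r(m).
\]
The unit ball of $\|\cdot\|_0$ has the basis $\mu(\tau)^{-1}z_\mu$, and $\CT_V$ carries this basis to the $b_\mu^t$ with $t=\tau_\ad\rho_\ad(q)$. By Lemma \ref{L: Chev}, this unit ball is the target of $\iota$. The source is the unit ball of $\|\cdot\|$ in the center, so we have to compare the two norms.

For $u\in U^w$ and $m\in M$ we have $\|\pi(um)\|\ge r(um)=r(m)$. Hence $\|z\|_0\le\|z\|$, so $\iota$ exists and is injective. If $\iota$ is onto, then $\|z_\mu\|\le r(\mu)$ for all $\mu$. Since $z_\mu(m)=1$ for $m\in W\mu$, the lattice is then balanced.

Conversely, let $V$ be balanced and $z\ne0$. Among the $n\in N$ with $|z(n)|\,\|\pi(n)\|=\|z\|$, take one with $\ell(n)$ maximal. If $N_K\to W$ is onto, take it in $M$. Let $U^w$ be adapted to $n$. Under either hypothesis of the theorem,
\[
\|\pi(un)\|\ge\|\pi(n)\|\qquad\text{for all }u\in U^w .
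\]
For $n\in M$ this follows from the previous paragraph. For graded $V$ it holds because, for a weight vector $v$, one of the weight components of $\pi(un)v$ is $\pi(n)v$. By Lemma \ref{L: extremal} (2) and the choice of $n$, we get $|z(un)|<|z(n)|$ whenever $unK\ne nK$. Thus $|z[U^wn]|=|z(n)|\neq0$. By \eqref{E: sums}, $nK=w^{-1}mwK$ and $z[U^wn]=b_m$ for some $m\in M$. Therefore $\|z\|=|b_m|\,r(m)\le\|z\|_0$, and $\iota$ is onto.

To construct a graded balanced lattice, take a finite Galois extension $E/F$ such that $\nu(M)\subset\nu(A(E))$ and the $A$-weights of $V_L$ are distinct on the Teichm\"uller points of $A(E)$. Enlarge $L$ to contain $E$. The building $\mB$ embeds equivariantly in the building of $G_E$, so that $A(E)$ acts on $\mA$ by the translations $-\nu$ \cite[2.6]{Ti2}. Any lattice stable under the compact group $G(E)_x$ is $K$-stable and graded. It is also balanced, since each $m\in M$ lies in $aG(E)_x$ for some $a\in A(E)$ with $\nu(a)=\nu(m)$.

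Finally, the operator norms defined by any two lattices are equivalent. So for arbitrary $V$ there is a constant $c$ with $\|z\|\le c\|z\|_0$ for all central $z$. This bounds the cokernel.
\end{proof}

\begin{rmk}
(1) If $K$ is parahoric and $V$ is an algebraic representation of its group scheme, then $V$ is graded. If moreover $G$ is unramified, then $M=YM_0$, so $V$ is balanced. For $K$ hyperspecial and $F=\bQ_p$ one recovers the isomorphism of \cite[\S1.5]{Zh}. Since $G$ is arbitrary, representations involving several embeddings of a $p$-adic field $F$ are covered by passing to $\Res_{F/\bQ_p}G$.

(2) Some hypothesis on the lattice is needed. Let $G=\GL_2(\bQ_p)$, $K=\GL_2(\bZ_p)$ and $V_0=\operatorname{Sym}^{p^2-p}\bZ_p^2$. The Dickson polynomial $\delta=\sum_{i=0}^pe_1^{(p-1)i}e_2^{(p-1)(p-i)}$ is $K$-invariant modulo $p$, so $V=\bZ_p\delta+pV_0$ is $K$-stable. For every $n\geq1$, the element $\mathrm{diag}(p^n,1)$ has norm $p$ on $V$ and spectral radius $1$. Hence $H_K(V)$ is the subring $\bZ_p[S^{\pm1}]+pH_K(V_0)$ of $H_K(V_0)=\bZ_p[T,S^{\pm1}]$. It is not noetherian.
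\end{rmk}

\section{Deeper level}
In this section $K$ is an arbitrary compact open subgroup of $G$. We write $f^\vee(g)=f(g^{-1})$. This is an anti-involution of $H_K$, so left and right noetherianity are equivalent.

\subsection{The finiteness criterion}
\begin{thm}\label{T: finite}
The following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is shallow, that is, $K\supset G^{\mathrm u}_y$ for some $y\in\mB$.
\item[(b)] $Z(H_K)$ is a finitely generated ring, and $H_K$ is a finite module over it.
\item[(c)] $Z(H_K)$ is noetherian.
\item[(d)] $H_K$ is noetherian.
\item[(e)] $H_K\otimes\bF_p$ is noetherian.
\end{enumerate}
\end{thm}

\begin{ex}
If $G$ is split and simply connected and $y$ lies in an alcove, then $G_y^{\mathrm u}$ is a pro-$p$ Iwahori subgroup. For such $G$, the ring $H_K$ is therefore noetherian exactly when $K$ contains a pro-$p$ Iwahori subgroup. In general, the fixed points of a shallow subgroup lie in one closed alcove. So for $n\geq 2$ the principal congruence subgroups of positive level in $\GL_n(F)$ have non-noetherian Hecke rings, and so does $\Gamma_0(\varpi^2)\subset\GL_2(F)$.
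\end{ex}

The implications (b)$\Rightarrow$(c) and (b)$\Rightarrow$(d)$\Rightarrow$(e) are clear. We prove the others in the next two subsections.

\subsection{From shallowness to finiteness}
We prove (a)$\Rightarrow$(b), which is due to Vign\'eras \cite{Vi} for the pro-$p$ Iwahori subgroup. Let $K$ be as in \S\ref{SS: horo}. The group $Y$ centralizes $M$ and $N/Y$ is compact, so $K\cap M$ has finitely many $N$-conjugates. Let $J$ be their intersection.

Put $\mZ=\mZ_J\cap\bZ[Y]$. This ring has the basis $b_{W\mu}$, with $\mu$ in the finitely generated monoid of antidominant elements of $Y$. The difference $b_{W\mu}b_{W\mu'}-b_{W(\mu+\mu')}$ is a combination of the finitely many $b_{W\mu''}$ with $\mu''\succ\mu+\mu'$. By induction, $\mZ$ is a finitely generated ring. By Lemma \ref{L: integral} it maps to $Z(H_K)$. So it suffices to embed $H_K$ in a finite $\mZ$-module.

The ring $H_K$ acts on $\mM=\bZ[U\backslash G/K]=\bZ[N/N_K]$, which is a finite free $\bZ[Y]$-module. The action is faithful by \eqref{E: top}, and for $b\in\mZ$ the element $z_b$ acts as the scalar $b$. Let $\tr:H_K\to\bZ[Y]$ be the trace. For a complex character $\chi$ of $Y$, let $\Pi_\chi$ be the normalized parabolic induction of $\operatorname{Ind}_{YJ}^M\chi$. The fiber of $\mM$ at the character $\chi q^{-\langle\rho_P,\nu\rangle}$ is dual to $\Pi_\chi^K$. Since $\Pi_\chi$ and $\Pi_{w\chi}$ have the same character, $\tr$ takes values in $\mZ$.

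Choose $f_1,\dots,f_s\in H_K$ with the same span as $H_K$ in $\operatorname{End}_{\bZ[Y]}(\mM)\otimes\operatorname{Frac}\bZ[Y]$. Consider the $\mZ$-linear map
\[
H_K\to\mZ^s,\qquad f\mapsto(\tr(f*f_j))_j .
\]
If $f$ is in its kernel, then $\tr(f*f^\vee)=0$. For unitary $\chi$, the representation $\Pi_\chi$ is unitary and $f^\vee$ is adjoint to $f$, so $f$ kills $\Pi_\chi^K$. Unitary characters are Zariski dense, so $f$ kills $\mM$, and $f=0$. This proves (b).

\subsection{From finiteness to shallowness}
Assume (c) or (e). Choose a fixed point $x$ of $K$ as in Lemma \ref{L: shallow}; after conjugation, $x\in\mA$. Theorem \ref{T: main} applies to $K'=KG_{x,0}$. Let $z_\mu\in Z(H_{K'})$, $\mu\in\Lambda^-$, be the elements defined there. They are bi-$K$-invariant functions, and $*$ will always denote the product of $H_K$.

\begin{lem}\label{L: generators}
There are $\mu_1,\dots,\mu_s$ such that every $z_\mu$ lies in $pH_K+\sum_jH_K*z_{\mu_j}$.
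\end{lem}
\begin{proof}
This is immediate under (e), so assume (c). Let $\mathbf z_\mu$ be the element of the Bernstein center attached to $b_{W\mu}\in\mZ_{M_0}$. Then $\mathbf z_\mu=\mathbf z_\mu\mathbf z_0$. Also $\mathbf z_\mu(1_{K'})=z_\mu$, since the two sides have the same sums \eqref{E: sums}.

Let $\Iw$ be the Iwahori subgroup of an alcove of $\mA$. An irreducible representation $\Pi$ with $\mathbf z_0\Pi\neq0$ has $\Pi_U^{M_0}\ne0$, and so $\Pi^{\Iw}\ne0$ by Jacquet's lemma. Hence $\mathbf z_0\bC[G/K]$ is generated by its $\Iw$-fixed vectors. Write $\mathbf z_0(1_K)$ as a finite sum $\sum g_i\phi_i$, with $g_i\in G$ and $\phi_i\in\bC[G/K]^{\Iw}$. Lemma \ref{L: integral} for $\Iw$ shows that $\mathbf z_\mu\phi_i$ is a $\bZ$-linear combination of translates of $\phi_i$. So all the functions $\mathbf z_\mu(1_K)$ take values in one finitely generated subgroup of $\bC$.

Apply a $\bQ$-linear retraction $\bC\to\bQ$ to these functions, and multiply by a common denominator $c$. We obtain elements $\tilde z_\mu\in Z(H_K)$ with $\tilde z_\mu*1_{K'}=cz_\mu$. By (c), finitely many $\tilde z_{\mu_j}$ generate the same ideal of $Z(H_K)$ as all the $\tilde z_\mu$. Convolving with $1_{K'}$ and dividing by $c$ gives the lemma.
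\end{proof}

\begin{lem}\label{L: conj}
For every $U'=U^w$ there is $h\in G_{x,0}$ with $hU'_xh^{-1}\subset K$.
\end{lem}
\begin{proof}
Suppose not. Then no $K'$-conjugate of $U'_x$ lies in $K$. So the pro-$p$ group $U'_x$ has no fixed point on $K'/K$, and all its orbits have size divisible by $p$.

Call $m\in M$ deep if $\langle a,\nu(m)\rangle$ is sufficiently large for all roots $a$ of $A$ in $U'$. The thresholds below do not depend on the function $f$. For $f\in H_K$ put $\phi(g)=\sum_{h\in K'/K}f(gh)$. If $m$ is deep, then $mU'_xm^{-1}\subset K$, so $h\mapsto f(mh)$ is constant on $U'_x$-orbits. Hence
\begin{equation}\label{E: div}
\phi(m)\equiv0\pmod p\qquad\text{for deep }m.
\end{equation}

Now fix $z\in Z(H_{K'})$. Write each of the finitely many cosets in the support of $z^\vee$ as $unK'$, with $u\in U'$ and $n\in N$. For deep $m$, all the elements $mum^{-1}$ lie in $K$, so
\[
(f*z)(m)=\sum_{y\in G/K'}\phi(my)\,z^\vee(y)=\sum_{n\in N/N_{K'}}\phi(mn)\,z^\vee[U'n],
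\]
where the brackets refer to $K'$. Since $z^\vee$ is central, Proposition \ref{P: center} and \eqref{E: sums} show that only finitely many cosets contribute, each represented by some $n\in M$. By \eqref{E: div}, $(f*z)(m)$ is divisible by $p$ for all deep $m$, with a threshold depending on $z$ but not on $f$.

Apply this to $z_{\mu_1},\dots,z_{\mu_s}$. By Lemma \ref{L: generators}, there is one $m\in M$ such that $p$ divides $z_\mu(m)$ for every $\mu$. But $z_\mu(m)=1$ when $m\in W\mu$, by \eqref{E: lead}. This is a contradiction.
\end{proof}

We can now prove (a). By Lemma \ref{L: conj}, after conjugating $K$ by an element of $G_{x,0}$ we have $U_x\subset K$, and $hU_x^-h^{-1}\subset K$ for some $h\in G_{x,0}$. Let $\Iw$ be the Iwahori subgroup of an alcove of $\mA$ adjacent to $x$. Lemma \ref{L: shallow} (1) gives $G_{x,0}\subset K\cdot\Iw$, and the Iwahori decomposition gives $\Iw\subset U_xM_0U_x^-$. So $h\in KM_0U^-_x$. As $M_0U_x^-$ normalizes $U_x^-$, we conclude that $U_x^-\subset K$. Hence $G_x^{\mathrm u}\subset K$, and Theorem \ref{T: finite} is proved. \qed

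\begin{rmk}
Some shallow subgroups contain no Iwahori subgroup. For these, Proposition \ref{P: center} computes the center whenever $K\cap M$ is normal in $N$, but we do not give a description in terms of the dual group. Ramified parameters would have to enter: if $G$ is anisotropic, then every compact open subgroup is shallow.
\end{rmk}

\begin{thebibliography}{DHKM}
\bibitem[BD]{BD} J. Bernstein, \emph{Le ``centre'' de Bernstein} (edited by P. Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 1--32.
\bibitem[Bo]{Bo} R. Boumasmoud, \emph{A tale of parahoric--Hecke algebras, Bernstein and Satake homomorphisms}, arXiv:2106.12500.
\bibitem[BT]{BT} F. Bruhat, J. Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).
\bibitem[Ca]{Ca} R. Carter, \emph{Finite groups of Lie type}, Wiley, 1985.
\bibitem[CHS]{CHS} R. Cass, T. van den Hove, J. Scholbach, \emph{Central motives on parahoric flag varieties}, preprint, 2024.
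\bibitem[DHKM]{DHKM} J.-F. Dat, D. Helm, R. Kurinczuk, G. Moss, \emph{Finiteness for Hecke algebras of $p$-adic groups}, J. Amer. Math. Soc. 37 (2024), 929--949.
\bibitem[Ha]{Ha} T. Haines, \emph{On Satake parameters for representations with parahoric fixed vectors}, Int. Math. Res. Not. (2015).
\bibitem[HR]{HR} T. Haines, S. Rostami, \emph{The Satake isomorphism for special maximal parahoric Hecke algebras}, Represent. Theory 14 (2010).
\bibitem[HV]{HV} G. Henniart, M.-F. Vign\'eras, \emph{A Satake isomorphism for representations modulo $p$ of reductive groups over local fields}, J. Reine Angew. Math. 701 (2015).
\bibitem[Ja]{Ja} J. C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., 2003.
\bibitem[Na]{Na} D. Nadler, \emph{Perverse sheaves on real loop Grassmannians}, Invent. Math. 159 (2005).
\bibitem[Ol]{Ol} R. Ollivier, \emph{Compatibility between Satake and Bernstein isomorphisms in characteristic $p$}, Algebra Number Theory 8 (2014).
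\bibitem[Sc]{Sc} T. Schmidt, \emph{Pro-$p$ Iwahori Hecke algebras and the dual Vinberg monoid}, arXiv:2602.02209.
\bibitem[ST]{ST} P. Schneider, J. Teitelbaum, \emph{Banach--Hecke algebras and $p$-adic Galois representations}, Doc. Math., Extra Volume Coates (2006).
\bibitem[Sp]{Sp} T. A. Springer, \emph{Linear algebraic groups}, 2nd ed., Birkh\"auser, 1998.
\bibitem[Ti1]{Ti1} J. Tits, \emph{Classification of algebraic semisimple groups}, Proc. Sympos. Pure Math. 9 (1966).
\bibitem[Ti2]{Ti2} J. Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, part 1 (1979).
\bibitem[vdH]{vdH} T. van den Hove, \emph{The integral motivic Satake equivalence for ramified groups}, arXiv:2404.15694.
\bibitem[Vi]{Vi} M.-F. Vign\'eras, \emph{The pro-$p$-Iwahori--Hecke algebra of a reductive $p$-adic group, II}, M\"unster J. Math. 7 (2014), 363--379.
\bibitem[XZ]{XZ} L. Xiao, X. Zhu, \emph{On vector-valued twisted conjugation invariant functions on a group}, Proc. Sympos. Pure Math. 101 (2019).
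\bibitem[Zh]{Zh} X. Zhu, \emph{A note on integral Satake isomorphisms}, arXiv:2005.13056.
\end{thebibliography}
\end{document}
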